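\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{f}[thm]{Fact}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{que}{Question}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DD}{\overline{\mathbb{D}}}
\newcommand{\wh}{\widehat}

\title{Sums of two measures with natural spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The spectrum of a measure is called natural when the values of the Fourier--Stieltjes transform are dense in it. Hatori and Sato proved that every measure on a compact Abelian group is a sum of three measures with natural spectrum. We show that two summands are enough, which is the least possible number. In fact, every separable space of measures lies in the sum of two closed subalgebras whose elements all have natural spectrum. The same holds in the Fourier--Stieltjes algebra of any locally compact group with an infinite Abelian subgroup. On an infinite compact Abelian group one cannot require a summand to be discrete, and on the circle we find the best bound for the norms of the summands.
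\end{abstract}

\maketitle

\section{Introduction}
We begin with notation; the background can be found in \cite{r} and \cite{gm}. If $A$ is a commutative unital Banach algebra, then $\triangle(A)$ is its Gelfand space, $\sigma(x)=\{\varphi(x):\varphi\in\triangle(A)\}$ is the spectrum of $x\in A$, and $r(x)$ is the spectral radius. The closed unit disc is written $\DD$.

Let $G$ be a locally compact Abelian group with dual group $\Gamma$, both written additively, and let $M(G)$ be its measure algebra. A character $\gamma$ is identified with the functional $\mu\mapsto\wh\mu(\gamma)=\int\overline{\gamma}\,d\mu$, and $\overline{\Gamma}$ is the closure of $\Gamma$ in $\triangle(M(G))$. Every $\varphi\in\triangle(M(G))\setminus\Gamma$ vanishes on the ideal $L^1(G)$. If $G$ is compact, then $m$ is its normalized Haar measure, and the points of $\Gamma$ are isolated in $\triangle(M(G))$.

We write $\mu=\mu_d+\mu_c$ for the splitting into the discrete and the continuous part, and $M_d(G)$ for the algebra of discrete measures. The measures whose transforms vanish at infinity form a closed ideal $M_0(G)$. This ideal is a band: if $\nu\ll\mu\in M_0(G)$, then $\nu\in M_0(G)$. Hence each measure is the sum of an element of $M_0(G)$ and a measure singular to all of $M_0(G)$.

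The following class goes back to M.~Zafran \cite{z}.
\begin{de}
We denote by $\cN(G)$ the set of all $\mu\in M(G)$ with $\sigma(\mu)=\overline{\wh\mu(\Gamma)}$, and we say that such measures have natural spectrum.
\end{de}
The Wiener--Pitt phenomenon (see \cite{wp} and Chapter 5 of \cite{r}) is the fact that $\cN(G)\neq M(G)$ for every non-discrete $G$. So it makes sense to ask how many elements of $\cN(G)$ must be added to obtain an arbitrary measure. Since $L^1(G)$ and $M_d(G)$ lie in $\cN(G)$, the next two theorems, from \cite{h} and \cite{hs}, give upper bounds.
\begin{thm}[Hatori]\label{hat}
If $G$ is not compact, then $M(G)=\cN(G)+L^1(G)$.
\end{thm}
\begin{thm}[Hatori, Sato]\label{hats}
If $G$ is compact, then $M(G)=\cN(G)+\cN(G)+M_d(G)$.
\end{thm}
P.~Ohrysko \cite{o} gave an elementary proof of Theorem \ref{hats} for the circle. Together with M.~Wasilewski \cite{owa} he obtained decompositions into three summands in the Fourier--Stieltjes algebras of discrete groups which are maximally almost periodic or have an infinite Abelian subgroup.

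These results leave open whether the right number for an infinite compact group is two or three. To our knowledge this has not been decided even for the circle. Theorem \ref{hat} cannot be carried over, because $\cN(G)+L^1(G)=\cN(G)$ for compact $G$ (Theorem 2.2 in \cite{ow}). Our main result gives the answer.
\begin{thm}\label{main}
Let $G$ be a compact Abelian group. Then
\[
M(G)=\cN(G)+\cN(G).
\]
Moreover, every separable subspace of $M(G)$ is contained in $A_1+A_2$ for some closed unital subalgebras $A_1,A_2$ of $M(G)$ which are subsets of $\cN(G)$.
\end{thm}
In Section \ref{sdec} we prove this theorem and extend it to Fourier--Stieltjes algebras. In Section \ref{sneg} we show that $\cN(G)+M_d(G)+M_0(G)\neq M(G)$ for infinite compact $G$, so one cannot simply delete a copy of $\cN(G)$ from Theorem \ref{hats}. Section \ref{scirc} contains the sharp norm estimate for the circle.

Our starting point is the method by which P.~Ohrysko and M.~Wojciechowski \cite{ow} studied spectrally reasonable measures, and which has its roots in \cite{h} and \cite{hs}. The non-natural part of a spectrum is hidden by adding a measure whose transform fills a disc. In the proof of Theorem 3.1 in \cite{ow} the resulting measure has the form $e\ast d+(\delta_0-e)\ast\mu$. Here $d$ is a discrete measure which fills the disc, and the idempotent $e$ keeps it apart from $\mu$. For our problem this has a price, since the part $e\ast\mu$ is left over and needs a summand of its own.

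We replace $e$ by a generalized Riesz product $\rho$ which depends on $\mu$. It annihilates $\mu_c$ modulo $L^1(G)$, and its transform is close to $1$ on so many characters that $\rho\ast d$ still fills the disc. Nothing is then left over. Two ingredients come from elsewhere. Singular measures which convolve a given continuous measure into $L^1(G)$ were constructed by C.~C.~Graham and A.~MacLean \cite{gma}, and products of Fej\'er kernels are a standard form of generalized Riesz products (see \cite{hmp}).

It is convenient to treat many measures at once.
\begin{de}
A set $A\subset M(G)$ is jointly natural if for every $\varphi\in\triangle(M(G))$ there is $\psi\in\overline\Gamma$ such that $\psi=\varphi$ on $A$.
\end{de}
\begin{f}\label{joint}
The closed unital subalgebra generated by a jointly natural set is contained in $\cN(G)$.
\end{f}
\begin{proof}
The set on which two elements of $\triangle(M(G))$ agree is a closed unital subalgebra. So if $\mu$ lies in the generated algebra, then each $\varphi(\mu)$ equals $\psi(\mu)$ for some $\psi\in\overline\Gamma$, and $\psi(\mu)\in\overline{\wh\mu(\Gamma)}$.
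\end{proof}
\begin{rem}
Theorem \ref{main} is trivial for finite groups. From now on $G$ is an infinite compact Abelian group. In particular, $G$ is uncountable and $m$ is continuous.
\end{rem}

\section{Riesz products on basic groups}
The purpose of this section is to construct the measure $\rho$. We do this on a special class of groups, which contains a quotient of every $G$. For an integer $j$ put $G[j]=\{x\in G:jx=0\}$.
\begin{de}
A metrizable group $G$ is basic of the first kind if $G[j]$ is finite for every $j\neq0$. It is basic of the second kind if $G[p]=G$ for some prime $p$.
\end{de}
\begin{lem}\label{sub}
Every infinite discrete Abelian group $\Gamma$ has a countably infinite subgroup whose dual is basic.
\end{lem}
\begin{proof}
If $\Gamma$ contains a copy of $\mathbb Z$, we take it. If $\Gamma[p]$ is infinite for some prime $p$, we take a countably infinite subgroup of $\Gamma[p]$.

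In the remaining case $\Gamma$ is a torsion group, and all $\Gamma[j]$ with $j\geq1$ are finite because $|\Gamma[ab]|\leq|\Gamma[a]|\cdot|\Gamma[b]|$. Thus $\Gamma$ is countable. For a finite subgroup $F$ we have $|F/jF|=|F[j]|\leq|\Gamma[j]|$. Every finite subset of $\Gamma/j\Gamma$ lies in the image of such an $F$, and this image is a quotient of $F/jF$. Hence $\Gamma/j\Gamma$ is finite, and so is its dual $\wh\Gamma[j]$. Therefore $\Gamma$ itself will do.
\end{proof}
Let $H$ be a countable subgroup of $G$, taken with the discrete topology. The measures concentrated on $H$ form an algebra $\ell^1(H)$. Its Gelfand space is the compact metrizable group $\wh H$, and we write $\chi(d)$ for the value of $\chi\in\wh H$ at $d\in\ell^1(H)$. For $\varphi\in\triangle(M(G))$ let $\varphi_H\in\wh H$ be the restriction of $\varphi$ to $\ell^1(H)$. The next lemma is a variant of Wiener's theorem on continuous measures.
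\begin{lem}\label{wien}
Let $G$ be metrizable, let $\omega\in M(G)$ be continuous, and let $H\subset G$ be a countable subgroup. Let $E\subset\Gamma$ and $J\subset\mathbb Z$ be finite sets, with $G[j]$ finite for every $j\in J$. Then for every non-empty open $V\subset\wh H$ and every $\varepsilon\in(0,1)$ there is $\gamma\in\Gamma$ such that
\[
\gamma_H\in V,\qquad \eta+j\gamma\neq0\quad(\eta\in E,\ j\in J),\qquad
\sum_{\eta\in E}\sum_{j\in J}|\wh\omega(\eta+j\gamma)|^2<\varepsilon.
\]
\end{lem}
\begin{proof}
Fix a F\o lner sequence in the countable group $\Gamma$, and let $\mathbb E_N$ be the average over its $N$-th member. Then $\mathbb E_N\gamma(x)\to0$ for each $x\in G\setminus\{0\}$. This has two consequences. First, for a continuous measure $\lambda$, dominated convergence gives
\begin{equation}\label{av1}
\mathbb E_N|\wh\lambda(\gamma)|^2=\iint\mathbb E_N\gamma(y-x)\,d\lambda(x)\,d\overline\lambda(y)\longrightarrow0.
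\end{equation}
Second, for $u\in C(\wh H)$ we have
\begin{equation}\label{av2}
\mathbb E_Nu(\gamma_H)\longrightarrow\int_{\wh H}u.
\end{equation}
Indeed, this holds for the characters of $\wh H$, and their span is dense in $C(\wh H)$.

For $\eta\in E$ and $j\in J$, the function $\gamma\mapsto\wh\omega(\eta+j\gamma)$ is the transform of the image of $\overline\eta\omega$ under $x\mapsto jx$. This map has finite fibres, so the image is a continuous measure. The same applies to $m$ in place of $\omega$. By \eqref{av1}, the function
\[
\Phi(\gamma)=\sum_{\eta\in E}\sum_{j\in J}\left(|\wh\omega(\eta+j\gamma)|^2+|\wh m(\eta+j\gamma)|^2\right)
\]
satisfies $\mathbb E_N\Phi\to0$.

Take a non-zero continuous $u:\wh H\to[0,1]$ which vanishes outside $V$. If we had $\Phi(\gamma)\geq\varepsilon$ whenever $\gamma_H\in V$, then $\Phi(\gamma)\geq\varepsilon u(\gamma_H)$ would hold on $\Gamma$, contrary to \eqref{av2}. So $\Phi(\gamma)<\varepsilon$ for some $\gamma$ with $\gamma_H\in V$. Since $\wh m$ is the indicator function of $\{0\}$ and $\varepsilon<1$, this $\gamma$ has all the required properties.
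\end{proof}
\begin{prop}\label{riesz}
Let $G$ be basic, let $\omega$ be a positive continuous measure, and let $H\subset G$ be a countable subgroup. There is a probability measure $\rho$ with the following properties.
\begin{enumerate}
\item $\lambda\ast\rho\in L^1(G)$ for every measure $\lambda\ll\omega$.
\item For every $\chi\in\wh H$ there is $\psi\in\overline\Gamma\setminus\Gamma$ with $\psi_H=\chi$ and $\psi(\rho)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
For $k\geq1$ define $K_k(z)=\sum_{j\in J_k}c_{k,j}z^j$ as follows. If $G$ is of the first kind, put
\[
J_k=\{-k,\ldots,k\},\qquad c_{k,j}=1-\frac{|j|}{k+1}.
\]
If $G[p]=G$, put $J_k=\{0,\ldots,p-1\}$ and $c_{k,j}=1$.

In both cases $K_k(\gamma(x))\geq0$ for all $\gamma\in\Gamma$ and $x\in G$. In the first case this is the positivity of the Fej\'er kernel. In the second, $\gamma(x)$ is a $p$-th root of unity, so the value is $0$ or $p$. Also in both cases $c_{k,0}=1$, $c_{k,1}\to1$, and $G[j-j']$ is finite for distinct $j,j'\in J_k$.

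Let $(V_k)$ be a sequence of non-empty open sets in which every member of a countable base of $\wh H$ occurs infinitely often. Put $E_0=\{0\}$. Suppose that a finite set $E_{k-1}\subset\Gamma$ containing $0$ has been chosen. Apply Lemma \ref{wien} with $E=E_{k-1}-E_{k-1}$ and $J=(J_k-J_k)\setminus\{0\}$. We obtain $\gamma_k$ such that $(\gamma_k)_H\in V_k$, the sets $E_{k-1}+j\gamma_k$ with $j\in J_k$ are pairwise disjoint, and their union $E_k$ satisfies
\begin{equation}\label{small}
\sum_{\eta\in E_k\setminus E_{k-1}}|\wh\omega(\eta)|^2<2^{-k}.
\end{equation}

Let $P_0=1$ and $P_k(x)=P_{k-1}(x)K_k(\gamma_k(x))$. These trigonometric polynomials are non-negative. By induction $\wh P_k$ vanishes outside $E_k$, and disjointness gives
\[
\wh P_k(\eta+j\gamma_k)=c_{k,j}\wh P_{k-1}(\eta)\qquad(\eta\in E_{k-1},\ j\in J_k).
\]
In particular $\wh P_k=\wh P_{k-1}$ on $E_{k-1}$, $\wh P_k(0)=1$ and $\wh P_k(\gamma_k)=c_{k,1}$. Hence the probability measures $P_km$ converge weak$^\ast$ to a probability measure $\rho$. Its transform vanishes outside $\bigcup_kE_k$, and $\wh\rho(\gamma_k)\to1$.

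By \eqref{small} we have $\wh\omega\wh\rho\in\ell^2(\Gamma)$, so $\omega\ast\rho\in L^2(G)\subset L^1(G)$. If $\lambda\ll\omega$, then $\lambda\ast\rho\ll\omega\ast\rho$. This proves (1).

Given $\chi$, the choice of $(V_k)$ yields a subsequence of $(\gamma_k)$ whose restrictions to $H$ converge to $\chi$. Let $\psi$ be a cluster point of this subsequence in $\triangle(M(G))$. Then $\psi\in\overline\Gamma$, $\psi_H=\chi$ and $\psi(\rho)=1$. The characters $\gamma_k\in E_k\setminus E_{k-1}$ are distinct and the points of $\Gamma$ are isolated, so $\psi\notin\Gamma$.
\end{proof}
\begin{rem}
Some restriction on $G$ is necessary. Let $G=\mathbb T^{\mathbb N}$ and let $\omega$ be the Haar measure of $G[2]$. Then (1) forces $\wh\rho$ to vanish at infinity on $2\Gamma$. On the other hand, (2) gives distinct $\gamma_k$ with $\wh\rho(\gamma_k)\to1$, and then also $\wh\rho(2\gamma_k)\to1$.
\end{rem}

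\section{Measures filling the disc}
We now construct measures whose transforms fill the disc independently of the discrete parts of given measures. The first step takes place in $M_d(G)$. For the circle it is the familiar use of two rationally independent atoms (compare \cite{o}).
\begin{lem}\label{disc}
Let $G$ be basic and let $H_0\subset G$ be a countable subgroup. There are a countable subgroup $H\supset H_0$ and a bounded sequence $(d_n)$ in $\ell^1(H)$, with $r(d_n)\leq1$, such that the following holds. For every $\chi_0\in\wh{H_0}$ and every sequence $(z_n)$ in $\DD$ there is an extension $\chi\in\wh H$ of $\chi_0$ with $\chi(d_n)=z_n$ for all $n$.

If $G$ is of the first kind, the $d_n$ can be taken to be probability measures.
\end{lem}
\begin{proof}
Every point of $\DD$ is the mean of two numbers of modulus one. So it suffices to find a bounded sequence $(u_n)$ in $\ell^1(H)$ such that, for each $\chi_0$, the sequences $(\chi(u_n))_n$ given by the extensions $\chi$ of $\chi_0$ are exactly the sequences of numbers of modulus one. We then put $d_n=\frac12(u_{2n-1}+u_{2n})$.

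Suppose that $G$ is of the first kind. For a countable subgroup $H'$, only countably many $x\in G$ satisfy $jx\in H'$ for some $j\geq 1$. So we can choose inductively elements $x_n$ of infinite order for which the sum $H=H_0\oplus\bigoplus_n\mathbb Zx_n$ is direct. The measures $u_n=\delta_{x_n}$ are as required.

Suppose that $G[p]=G$. Then $G$ is an uncountable vector space over the field with $p$ elements. Choose vectors $x_{n,k}$, $n,k\geq1$, which are linearly independent modulo $H_0$, and let $H$ be spanned by them and by $H_0$. Let $b_{n,k}$ be the measure on the cyclic group generated by $x_{n,k}$ whose transform equals $l$ at the character $x_{n,k}\mapsto e^{2\pi il/p}$, for $0\leq l<p$. Its norm depends only on $p$. Put
\[
u_n=\exp\Big(2\pi i\sum_{k\geq1}p^{-k}b_{n,k}\Big).
\]
When we extend $\chi_0$, all the digits $\chi(b_{n,k})\in\{0,\ldots,p-1\}$ can be prescribed freely. Since every number in $[0,1]$ has an expansion in base $p$, the measures $u_n$ are as required.
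\end{proof}
\begin{prop}\label{fill}
Let $G$ be basic and let $X\subset M(G)$ be separable. There is a bounded sequence $(\tau_n)$ in $M(G)$, with $r(\tau_n)\leq1$, which has the following properties.
\begin{enumerate}
\item $\mu_c\ast\tau_n\in L^1(G)$ for all $\mu\in X$ and all $n$.
\item For every $\varphi\in\triangle(M(G))$ and every sequence $(z_n)$ in $\DD$ there is $\psi\in\overline\Gamma$ such that
\[
\psi(\mu)=\varphi(\mu_d)\quad(\mu\in X),\qquad\psi(\tau_n)=z_n\quad(n\geq1).
\]
\end{enumerate}
If $G$ is of the first kind, the $\tau_n$ can be taken to be probability measures.
\end{prop}
\begin{proof}
Let $(\mu_k)$ be dense in $X$ and put $\lambda=\sum_k2^{-k}(1+\|\mu_k\|)^{-1}|\mu_k|$. Then $\mu\ll\lambda$ for all $\mu\in X$. Let $\omega=\lambda_c$, and let $H_0$ be the group generated by the atoms of $\lambda$. For $\mu\in X$ we have $\mu_c\ll\omega$ and $\mu_d\in\ell^1(H_0)$.

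Take $H$ and $(d_n)$ from Lemma \ref{disc}, and then take $\rho$ from Proposition \ref{riesz} for $\omega$ and $H$. Define
\[
\tau_n=\rho\ast d_n.
\]
Only (2) needs an argument. Extend $\varphi_{H_0}$ to $\chi\in\wh H$ with $\chi(d_n)=z_n$ for all $n$. Choose $\psi\in\overline\Gamma\setminus\Gamma$ with $\psi_H=\chi$ and $\psi(\rho)=1$. Then $\psi(\tau_n)=z_n$. For $\mu\in X$ we have $\psi(\mu_d)=\varphi(\mu_d)$, and $\psi(\mu_c)=\psi(\mu_c\ast\rho)=0$ because $\psi$ vanishes on $L^1(G)$.
\end{proof}

\section{Decomposition into two summands}\label{sdec}
This section contains the proof of Theorem \ref{main}, followed by its non-commutative version.

\subsection{Compact groups}
We first lift the measures of Proposition \ref{fill} from a basic quotient to an arbitrary $G$.
\begin{lem}\label{lift}
Let $X\subset M(G)$ be separable. There are a bounded sequence $(\tau_n)$ in $M(G)$, with $r(\tau_n)\leq1$, and a non-empty set $\Omega\subset\triangle(M(G))$ with the following properties.
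\begin{enumerate}
\item If $\varphi\in\triangle(M(G))\setminus(\Gamma\cup\Omega)$, then $\varphi(\tau_n)=0$ for all $n$.
\item For every $\varphi\in\Omega$ and every sequence $(z_n)$ in $\DD$ there is $\psi\in\overline\Gamma$ such that $\psi=\varphi$ on $X$ and $\psi(\tau_n)=z_n$ for all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{sub} there is a subgroup $\Lambda\subset\Gamma$ whose dual $G'$ is basic. Restriction of transforms to $\Lambda$ is a continuous unital homomorphism $R:M(G)\to M(G')$. Extension of transforms by zero is an isometric homomorphism $I:M(G')\to M(G)$. The map $RI$ is the identity, and $IR\mu=e\ast\mu$ for the idempotent $e=I\delta_0$.

Apply Proposition \ref{fill} to $R(X)$, obtaining measures $\tau_n'\in M(G')$. Put $\tau_n=I\tau'_n$ and
\[
\Omega=\big\{\varphi'\circ R:\ \varphi'\in\triangle(M(G')),\ \varphi'((R\mu)_c)=0\text{ for all }\mu\in X\big\}.
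\]
This set is non-empty, since we may take $\varphi'(\nu)=\nu_d(G')$.

Let $\varphi\in\triangle(M(G))$. If $\varphi(e)=0$, then $\varphi(\tau_n)=\varphi(e\ast\tau_n)=0$ for all $n$. If $\varphi(e)=1$, then $\varphi'=\varphi\circ I$ belongs to $\triangle(M(G'))$, and we have $\varphi=\varphi'\circ R$ and $\varphi(\tau_n)=\varphi'(\tau_n')$. This shows that $r(\tau_n)\leq1$.

Suppose that $\varphi\notin\Gamma$ and $\varphi(\tau_n)\neq0$ for some $n$. Then $\varphi(e)=1$ and $\varphi'\notin\Lambda$, so $\varphi'$ vanishes on $L^1(G')$. Proposition \ref{fill}(1) gives $\varphi'((R\mu)_c)\varphi'(\tau_n')=0$ for all $\mu\in X$. Hence $\varphi\in\Omega$, which proves (1).

Finally, let $\varphi=\varphi'\circ R\in\Omega$ and let $(z_n)$ be given. Proposition \ref{fill}(2) provides $\psi'\in\overline\Lambda$ with $\psi'(\tau_n')=z_n$ and
\[
\psi'(R\mu)=\varphi'((R\mu)_d)=\varphi(\mu)\qquad(\mu\in X).
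\]
Composition with $R$ is continuous and sends the points of $\Lambda$ to the same points of $\Gamma$. So $\psi=\psi'\circ R$ lies in $\overline\Gamma$, and it satisfies (2).
\end{proof}
\begin{thm}\label{two}
Let $X$ and $(\tau_n)$ be as in Lemma \ref{lift}. Let $\mu_n\in X$, and let $c_n$ be non-zero complex numbers with $|c_n|\geq2r(\mu_n)$. Then each of the sets $\{\tau_n:n\geq1\}$ and $\{\mu_n+c_n\tau_n:n\geq1\}$ is jointly natural.
\end{thm}
\begin{proof}
Fix $\varphi_0\in\Omega$ and let $\varphi\in\triangle(M(G))$. Lemma \ref{lift}(2), applied to $\varphi_0$ and $z_n=\varphi(\tau_n)$, gives an element of $\overline\Gamma$ which agrees with $\varphi$ on all $\tau_n$. This settles the first set.

For the second set we distinguish three cases.
\begin{enumerate}
\item $\varphi\in\Gamma$. We take $\psi=\varphi$.
\item $\varphi\in\Omega$. Apply Lemma \ref{lift}(2) to $\varphi$ and $z_n=\varphi(\tau_n)$. The resulting $\psi\in\overline\Gamma$ agrees with $\varphi$ on all $\mu_n$ and all $\tau_n$.
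\item $\varphi\notin\Gamma\cup\Omega$. Then $\varphi(\tau_n)=0$ for all $n$. The numbers $z_n=(\varphi(\mu_n)-\varphi_0(\mu_n))/c_n$ lie in $\DD$. Applying Lemma \ref{lift}(2) to $\varphi_0$ and these numbers, we get $\psi\in\overline\Gamma$ with
\[
\psi(\mu_n+c_n\tau_n)=\varphi_0(\mu_n)+c_nz_n=\varphi(\mu_n)=\varphi(\mu_n+c_n\tau_n).\qedhere
\]
\end{enumerate}
\end{proof}
\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove the second assertion for a closed separable subspace $X$. Let $(\mu_n)$ be dense in the unit ball of $X$, and take $(\tau_n)$ from Lemma \ref{lift}. Let $A_1$ and $A_2$ be the closed unital algebras generated by $\{\mu_n+2\tau_n:n\geq1\}$ and by $\{\tau_n:n\geq1\}$. By Theorem \ref{two} and Fact \ref{joint}, both are subsets of $\cN(G)$.

By successive approximation, every $\mu\in X$ can be written as $\sum_na_n\mu_n$ with $\sum_n|a_n|<\infty$. Since $(\tau_n)$ is bounded,
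\[
\mu=\sum_na_n(\mu_n+2\tau_n)-2\sum_na_n\tau_n\in A_1+A_2.\qedhere
\]
\end{proof}
The construction has two further consequences.
\begin{cor}
For every bounded separable set $X\subset M(G)$ there is $\nu\in\cN(G)$ such that $X+\nu\subset\cN(G)$.
\end{cor}
\begin{proof}
Put $\nu=c\tau_1$ with $c>2\sup_{\mu\in X}\|\mu\|$, and apply Theorem \ref{two} to constant sequences.
\end{proof}
\begin{cor}
Every invertible measure is a convolution of two invertible measures with natural spectrum.
\end{cor}
\begin{proof}
Let $\mu$ be invertible. Apply Lemma \ref{lift} to $X=\{\mu\}$ and fix $\varphi_0\in\Omega$. Put
\[
c=\pi+\log\big(r(\mu)r(\mu^{-1})\big),\qquad\alpha=\exp(c\tau_1),\qquad\beta=\mu\ast\exp(-c\tau_1).
\]
Then $\mu=\alpha\ast\beta$, and $\alpha\in\cN(G)$ by Theorem \ref{two} and Fact \ref{joint}. For $\varphi\in\Gamma\cup\Omega$ we have $\varphi(\beta)\in\overline{\wh\beta(\Gamma)}$, as in the first two cases in the proof of Theorem \ref{two}.

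For any other $\varphi$ we have $\varphi(\beta)=\varphi(\mu)$. The choice of $c$ lets us write $\varphi_0(\mu)/\varphi(\mu)=e^{cz}$ with $z\in\DD$. Take $\psi\in\overline\Gamma$ with $\psi(\mu)=\varphi_0(\mu)$ and $\psi(\tau_1)=z$. Then $\psi(\beta)=\varphi(\beta)$.
\end{proof}

\subsection{Fourier--Stieltjes algebras}
In this subsection only, $\Gamma$ is an arbitrary locally compact group. Let $B(\Gamma)$ be its Fourier--Stieltjes algebra.\footnote{This is the linear span of the continuous positive definite functions, with pointwise multiplication. For Abelian $\Gamma$ it is isomorphic to $M(\wh\Gamma)$.} The Fourier algebra $A(\Gamma)\subset C_0(\Gamma)$ is a closed ideal in $B(\Gamma)$ with Gelfand space $\Gamma$ (see \cite{e}). A function $f\in B(\Gamma)$ has natural spectrum if $\sigma(f)=\overline{f(\Gamma)}$. Jointly natural sets are defined as before, and Fact \ref{joint} remains valid.

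For discrete groups with an infinite Abelian subgroup, the next theorem lowers the number of summands obtained in \cite{owa} from three to two. Its non-discrete case is an adaptation of Hatori's theorem, and we include it for completeness.
\begin{thm}\label{fs}
Let $\Gamma$ be a locally compact group with an infinite Abelian subgroup. Then every separable subspace of $B(\Gamma)$ lies in the sum of two closed unital subalgebras whose elements all have natural spectrum. In particular, every element of $B(\Gamma)$ is a sum of two elements with natural spectrum.
\end{thm}
\begin{proof}
Suppose first that $\Gamma$ is discrete. By Lemma \ref{sub} it has an Abelian subgroup $\Lambda$ with basic dual $G'$. Restriction $R:B(\Gamma)\to B(\Lambda)=M(G')$ and extension by zero $I:B(\Lambda)\to B(\Gamma)$ are again bounded homomorphisms (see 32.43 in \cite{hr} or Section 2 of \cite{owa}). The map $RI$ is the identity, and $IR$ is multiplication by the indicator function of $\Lambda$. These are the only properties of $M(G)$ used in the proofs of Lemma \ref{lift}, Theorem \ref{two} and Theorem \ref{main}, so those proofs apply unchanged.

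Suppose now that $\Gamma$ is not discrete. Then it has a closed non-discrete Abelian subgroup $\Lambda$. Indeed, if the identity component is non-trivial, it contains a non-trivial one-parameter subgroup (see \cite{mz}), and we take the closure of that subgroup. Otherwise $\Gamma$ has an infinite compact open subgroup. By Zelmanov's theorem \cite{ze} every infinite compact group has an infinite Abelian subgroup, and again we take the closure.

The group $\Lambda$ contains a Helson set $C$ homeomorphic to the Cantor set (Sections 5.2 and 5.6 of \cite{r}); this means that $A(\Lambda)|_C$ consists of all continuous functions on $C$. By Herz's theorem \cite{he} we have $A(\Gamma)|_\Lambda=A(\Lambda)$, so the same is true of $A(\Gamma)|_C$. The Alexandroff--Hausdorff theorem gives a continuous surjection $(p_n)_{n\geq1}:C\to\DD^{\,\mathbb N}$.

Let $(f_n)$ be dense in the unit ball of the given subspace. By the open mapping theorem there is a bounded sequence $(g_n)$ in $A(\Gamma)$ with $f_n+g_n=p_n$ on $C$. If $\varphi\in\triangle(B(\Gamma))\setminus\Gamma$, then $\varphi(f_n+g_n)=\varphi(f_n)\in\DD$ for all $n$. So $\varphi$ agrees on all $f_n+g_n$ with the evaluation at some point of $C$.

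Such a $\varphi$ exists only if $\Gamma$ is not compact. In that case $\varphi$ vanishes on $A(\Gamma)$, and so does every cluster point of a net tending to infinity in $\Gamma$. Thus $\{f_n+g_n:n\geq1\}$ and $\{g_n:n\geq1\}$ are jointly natural, and we conclude as in the proof of Theorem \ref{main}.
\end{proof}

\section{Discrete measures and measures in $M_0$}\label{sneg}
The last summand in Theorem \ref{hat} is absolutely continuous, and the last summand in Theorem \ref{hats} is discrete. Here we show that on a compact group these classes cannot supply the second summand, even when combined.

We use the following classical result (Theorems 5.1.4 and 5.2.2 in \cite{r}). There are an independent\footnote{A set is independent if $n_1x_1+\dots+n_kx_k=0$, for integers $n_i$ and distinct points $x_i$ of the set, implies $n_ix_i=0$ for every $i$.} set $P\subset G\setminus\{0\}$ homeomorphic to the Cantor set and a root of unity $\zeta\neq1$ such that every continuous function $P\to\{1,\zeta\}$ is a uniform limit of characters. Fix a continuous probability measure $\lambda$ on $P$, and put
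\[
\theta(E)=\tfrac12\big(\lambda(E)+\lambda(-E)\big).
\]
The transform of $\theta$ is real. The first half of the next proof follows E.~Hewitt and S.~Kakutani \cite{hk}.
\begin{lem}\label{ind}
Let $H\subset G$ be a countable subgroup. For every absolutely summable family $(a_{h,n})_{h\in H,\,n\geq0}$ and every $\nu_0\in M_0(G)$ we have
\[
\Big\|\sum_{h,n}a_{h,n}\,\delta_h\ast\theta^{\ast n}+\nu_0\Big\|=\sum_{h,n}|a_{h,n}|+\|\nu_0\|.
\]
\end{lem}
\begin{proof}
We have to show that the probability measures $\delta_h\ast\theta^{\ast n}$ are singular to each other and to $\nu_0$.

Write $\langle S\rangle$ for the group generated by $S$. There is a countable set $P_0\subset P$ with $H\cap\langle P\rangle\subset\langle P_0\rangle$. Choose a $\sigma$-compact set $Q\subset P\setminus P_0$ with $\lambda(Q)=1$. Independence gives $\langle P_0\rangle\cap\langle Q\rangle=\{0\}$, and hence $H\cap\langle Q\rangle=\{0\}$.

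Put $Q_0=\{0\}$, and let $Q_n$ be the set of all sums $\pm x_1\pm\dots\pm x_n$ with distinct $x_i\in Q$. This set is $\sigma$-compact, and it carries $\theta^{\ast n}$ because $\lambda$ is continuous. If $n>k$, a common point of $Q_n$ and $Q_k$ would give a relation in which some point of $P$ has coefficient $\pm1$. This is impossible. So the sets $h+Q_n$ are pairwise disjoint, and the measures $\delta_h\ast\theta^{\ast n}$ are mutually singular.

Next choose pairwise disjoint non-empty clopen subsets $U_k$ of $P$, $k\geq1$. Let $\gamma_k$ be a character which is within $4^{-k}|1-\zeta|$ of $\zeta$ on $U_k$, and within the same distance of $1$ on $P\setminus U_k$. These characters are distinct, and $\wh\theta(\gamma_k)\to1$ because $\lambda(U_k)\to0$. Hence $\gamma_k\to1$ in $L^2(\theta^{\ast n})$ for each $n$.

Suppose that $\nu_0$ is not singular to $\delta_h\ast\theta^{\ast n}$. Then there is a non-zero positive measure $\kappa\leq\theta^{\ast n}$ with $\kappa\ll\delta_{-h}\ast\nu_0$. The first condition gives $\wh\kappa(\gamma_k)\to\|\kappa\|>0$, while the second gives $\kappa\in M_0(G)$. This is a contradiction.
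\end{proof}
\begin{thm}\label{neg}
For every $\nu\in M_d(G)+M_0(G)$ we have $\theta+\nu\notin\cN(G)$. Consequently
\[
\cN(G)+M_d(G)+M_0(G)\neq M(G).
\]
\end{thm}
\begin{proof}
Write $\nu=d+\nu_0$, where $\nu_0\in M_0(G)$ and $d\in\ell^1(H)$ for a countable subgroup $H$. Let $A$ be the closed algebra generated by $\ell^1(H)$ and $\theta$. By Lemma \ref{ind}, $A$ is the $\ell^1$-algebra of the semigroup $H\times\{0,1,2,\ldots\}$, and it embeds isometrically in $M(G)/M_0(G)$. Its Gelfand space is $\wh H\times\DD$. So the spectrum of $\theta+d$ in $A$ is $K+\DD$, where $K=\{\chi(d):\chi\in\wh H\}$.

A boundary point of the spectrum in a closed unital subalgebra belongs to the spectrum in the whole algebra. We apply this in $M(G)/M_0(G)$, where $\theta+d$ and $\theta+\nu$ have the same image, and obtain
\[
\partial(K+\DD)\subset\sigma(\theta+\nu).
\]

Let $a$ be a point of $K$ with the largest imaginary part, and put $W=\{z:\operatorname{Im}z>\operatorname{Im}a+\frac12\}$. For $|s|\leq\frac12$, the highest point of $K+\DD$ on the line $\operatorname{Re}z=\operatorname{Re}a+s$ is a boundary point, and it lies in $W$. Thus $\sigma(\theta+\nu)\cap W$ is infinite.

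On the other hand, $\wh\theta$ is real, so
\[
\operatorname{Im}\big(\wh\theta(\gamma)+\wh\nu(\gamma)\big)\leq\operatorname{Im}a+|\wh{\nu_0}(\gamma)|\qquad(\gamma\in\Gamma).
\]
Hence the closure of the range of $\wh\theta+\wh\nu$ has only finitely many points in the open set $W$.
\end{proof}

\section{The circle group}\label{scirc}
On the circle there is no need to pass to a quotient, and we can determine the best bound for the norms of the summands. The argument covers all basic groups of the first kind, among them the tori $\mathbb T^n$ and the groups of $p$-adic integers.
\begin{prop}\label{prob}
Let $G$ be basic of the first kind and let $\mu\in M(G)$. There is a probability measure $\tau\in\cN(G)$ such that $\mu+c\tau\in\cN(G)$ whenever $|c|\geq r(\mu_c)$.
\end{prop}
\begin{proof}
Let $\tau=\tau_1$ be given by Proposition \ref{fill} for $X=\{\mu\}$. By part (2) of that proposition, $\sigma(\tau)\subset\DD\subset\overline{\wh\tau(\Gamma)}$. So $\tau\in\cN(G)$.

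Let $\varphi\in\triangle(M(G))\setminus\Gamma$. By part (1), at least one of the numbers $\varphi(\mu_c)$ and $\varphi(\tau)$ is zero. Therefore $\varphi(\mu_c)+c\varphi(\tau)=cz$ for some $z\in\DD$. Part (2) gives $\psi\in\overline\Gamma$ with
\[
\psi(\mu+c\tau)=\varphi(\mu_d)+cz=\varphi(\mu+c\tau).\qedhere
\]
\end{proof}
In particular, every positive measure on such a group is a difference of two positive measures with natural spectrum. For the lower bound we need a standard observation.
\begin{lem}\label{ess}
If $\alpha\in\cN(G)$ and $\varphi\in\triangle(M(G))\setminus\Gamma$, then $|\varphi(\alpha)|\leq\limsup_{\gamma\to\infty}|\wh\alpha(\gamma)|$.
\end{lem}
\begin{proof}
Suppose not. Then $z=\varphi(\alpha)$ is an isolated point of $\sigma(\alpha)=\overline{\wh\alpha(\Gamma)}$, and the set $F=\{\gamma:\wh\alpha(\gamma)=z\}$ is finite. Let $e$ be the idempotent attached to $z$ by the functional calculus. Then $\varphi(e)=1$. But $\wh e$ is the indicator function of $F$, so $e\in L^1(G)$ and $\varphi(e)=0$.
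\end{proof}
\begin{thm}\label{sharp}
Let $G$ be the circle group, or any basic group of the first kind. Every $\mu\in M(G)$ can be written as $\mu=\alpha+\beta$ with
\[
\alpha,\beta\in\cN(G)\qquad\text{and}\qquad\|\alpha\|+\|\beta\|\leq2\|\mu\|.
\]
There is no infinite compact Abelian group on which this holds with a constant smaller than $2$.
\end{thm}
\begin{proof}
Take $\tau$ from Proposition \ref{prob} and let $c=r(\mu_c)\leq\|\mu\|$. The measures $\alpha=\frac12(\mu+c\tau)$ and $\beta=\frac12(\mu-c\tau)$ are as required.

Now let $G$ be any infinite compact Abelian group. There is a probability measure $\mu\in M_0(G)$ all of whose convolution powers are singular (see Chapter 7 of \cite{gm}). On the circle one can take the Riesz product $\prod_{k\geq1}\big(1+\cos(4^kt)/\log(k+2)\big)$. The image of $\mu$ in $M(G)/L^1(G)$ has spectral radius $1$, so $|\varphi(\mu)|=1$ for some $\varphi\in\triangle(M(G))\setminus\Gamma$.

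Suppose that $\mu=\alpha+\beta$ with $\alpha,\beta\in\cN(G)$. Write $\alpha=\alpha_0+\nu$, where $\alpha_0\in M_0(G)$ and $\nu$ is singular to $M_0(G)$. Then $\beta=(\mu-\alpha_0)-\nu$. Lemma \ref{ess} gives $|\varphi(\alpha)|\leq\|\nu\|$ and $|\varphi(\beta)|\leq\|\nu\|$, whence $2\|\nu\|\geq1$. Therefore
\[
\|\alpha\|+\|\beta\|=\|\alpha_0\|+\|\mu-\alpha_0\|+2\|\nu\|\geq2=2\|\mu\|.\qedhere
\]
\end{proof}

\section{Concluding remarks}
By Theorems \ref{hat} and \ref{main}, the equality $M(G)=\cN(G)+\cN(G)$ holds for every locally compact Abelian group. By the Wiener--Pitt phenomenon, one summand is enough only for discrete groups. So the least number of summands is now known in all cases.

Two related matters are not settled here. We do not know the best constant in Theorem \ref{sharp} for the remaining compact groups, such as the Cantor group. Also, Theorem \ref{fs} says nothing about infinite discrete groups whose Abelian subgroups are all finite. If such a group is maximally almost periodic, three summands suffice by \cite{owa}, but our construction does not apply to it.

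Finally, the measure $\rho$ of Proposition \ref{riesz} depends on $\omega$, and this is why Theorem \ref{main} deals with separable subspaces. We do not know whether this restriction can be removed.
\begin{que}
Is $M(\mathbb T)$ the sum of two closed subalgebras contained in $\cN(\mathbb T)$?
\end{que}

\end{document}
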